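\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathcal C}
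\newcommand{\M}{\mathcal M}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fN}{\mathfrak N}
\newcommand{\Frig}{\mathsf F^{\mathrm{rig}}}

\title{Rigid classification of lax algebra bundles\\
Paracompact bases, AF fibers, and moduli of strict diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-2em}
\begin{abstract}
Ershov proved that strict lax algebra bundles built from the algebras
$M_{kl^n}$ classify bundles with fiber $M_k\otimes M_{l^\infty}$ on
finite CW complexes, modulo morphisms, refinement and concordance. We
prove this classification on every paracompact Hausdorff space and
without concordance. Two diagrams define isomorphic bundles exactly
when, after refinement, they map into a single diagram.

We also determine the range of the construction. For an arbitrary unital
AF algebra $D$ with a generating sequence of finite-dimensional
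subalgebras, we give a condition in $K$-theory that is necessary and
sufficient for every diagram to have a unique ambient $D$-bundle. For
simple $D$ it says that the multiplicity matrices are square, with
determinants acting invertibly on $K_0(D)$. Under this condition the
rigid classification holds, the nerve of the finite stages is homotopy
equivalent to $B\Aut(D)$, and the space of strict diagrams on $X$ is
weakly equivalent to $\Map(X,B\Aut(D))$.
\end{abstract}
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

A bundle of matrix algebras is specified by an atlas, and two atlases
describe the same bundle when they are parts of a larger one
\cite[\S2]{Steenrod}. No homotopy enters this description. If the fiber
is a limit of finite-dimensional $C^*$-algebras, one can ask for a
description of the same kind that uses only finite-dimensional data.

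The strict lax algebra bundles, or LABs, of Ershov \cite{Ershov} supply
such data. A LAB on an open cover $\{U_i\}$ has a bundle $A_S$ of
finite-dimensional algebras on each finite intersection $U_S$. In place
of transition isomorphisms it has embeddings $A_S|_{U_T}\to A_T$ for
$S\subseteq T$, which compose exactly. Let $k\ge1$ and $l\ge2$ be
coprime, let $\C_{k,l}$ be the topological category of the algebras
$M_{kl^n}$ and their unital embeddings, and put
$D=M_k\otimes M_{l^\infty}$. The main theorems of \cite{Ershov}
(Theorems~3.1 and~3.2) give a weak equivalence
$|N\C_{k,l}|\simeq B\Aut(D)$ and, for a finite CW complex $X$, a bijection
\[
 \mathsf F(X)\cong[X,B\Aut(D)].
\]
Here $\mathsf F(X)$ consists of LABs modulo morphisms, refinement and
concordance.

Three problems are left open at the end of \cite[Section~17]{Ershov}. Can
concordance be removed from the equivalence relation? Can the base be an
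infinite complex? Is there a moduli space of strict diagrams for which
rectification, the passage from a LAB to a $D$-bundle, has contractible
homotopy fibers? We answer all three affirmatively. We also find all
sequences of finite-dimensional algebras for which rectification exists.

\paragraph{Main results.}
Let $D=\overline{\bigcup_nD_n}$ be any unital AF algebra, and form the
category $\C$ and the LABs from its stages $D_n$. Call the sequence
\emph{admissible} if the maps
\[
 K_0(D_{n+1}'\cap D)\longrightarrow K_0(D_n'\cap D)
\]
are bijective and every automorphism fixing $D_0$ pointwise is trivial on
$K_0(D)$. Theorem~\ref{thm:criterion} says that this holds if and only if
every diagram embeds, after refinement, in a $D$-bundle that is unique up
to isomorphism. For simple $D$, admissibility means that each multiplicity
matrix is square and its determinant acts invertibly on $K_0(D)$. It holds
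for $D_n=M_{kl^n}$ without a coprimality assumption. It also holds for the
standard sequences of the Effros--Shen algebras and of the unitizations of
$\mathbb K$ and $M_{l^\infty}\otimes\mathbb K$, where $\mathbb K$ denotes
the compact operators.

Let $\Frig(X)$ be the set of LABs modulo isomorphism and refinement alone.
For an admissible sequence and every paracompact Hausdorff space $X$ we
obtain natural bijections
\[
 \Frig(X)\ \cong\ \mathsf F(X)\ \cong\ [X,|N\C|]\ \cong\ [X,B\Aut(D)]
\]
(Theorems~\ref{thm:nerve} and~\ref{thm:rigid}). No compactness, dimension
bound or local contractibility is required of $X$. Moreover, long chains
of equivalences are never needed. Two LABs with isomorphic rectifications
admit morphisms into one diagram on a common refinement. They then become
the two halves of a single LAB, as in the classical equivalence of
atlases.

Finally, Theorem~\ref{thm:moduli} identifies a Kan complex of strict
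diagrams on varying covers of $X$ with the whole mapping space
$\Map(X,B\Aut(D))$.

\paragraph{Proof strategy.}
There are two independent parts. First, admissibility makes the stabilizer
of $D_n$ in $\Aut(D)$ an absolute extensor for normal spaces. We prove this
by factoring an automorphism continuously into inner automorphisms of the
successive commutants. Ambient bundles can then be constructed and
compared over closed sets, without a cell structure on the base.

The second part holds for every AF algebra. Given two nested families of
finite-dimensional subalgebras in a $D$-bundle, we construct one totally
ordered family containing the first and a unitary conjugate of the second.
We work through the charts of the bundle. At each step we adjust the chart
to the first family and the algebras already chosen, and then adjust the
second family to the chart. The unitaries need not be close to $1$, so
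there are no accumulated errors to control. This permits bases of infinite
dimension, and it replaces the cylinder used in \cite{Ershov}.

\paragraph{Relation to earlier work.}
The category $\C_{k,l}$ goes back to \cite{ErshovCat}. From \cite{Ershov}
we take the definition of a LAB, finite-stage approximation by conditional
expectations, and the construction of an ambient bundle from compatible
sections. Once the stabilizers are known to be contractible, our proof of
the nerve equivalence follows \cite[Proposition~5.2]{Ershov} and the
homotopy-quotient argument of \cite[Proposition~3.3]{Universes}. Both
concern $M_k\otimes M_{l^\infty}$.

The study of automorphisms of AF algebras through unitary groups of
commutants is due to Thomsen \cite{Thomsen} and Nistor \cite{Nistor}, who
computed homotopy groups. Dadarlat and Pennig \cite[Section~2]{DP} proved
contractibility of $\Aut(A)$, and of the stabilizer of $1\otimes e$ in
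$\Aut(A\otimes\mathbb K)$, for strongly self-absorbing $A$ and a rank-one
projection $e$. A trivialized LAB has the form of a Madsen--Weiss cocycle
\cite[Section~4.1]{MW}. General classification theorems for such data up to
concordance appear in \cite{MW,BBK}, with a mapping-space version on
manifolds in \cite{BEBP}. Our moduli space is modeled on their
constructions. These results do not address equivalence without
concordance.

\paragraph{Scope and organization.}
We treat the strict theory and do not revisit the coherent theories of
\cite{Ershov}. Section~\ref{sec:prelim} collects standard tools, and
Section~\ref{sec:conventions} states the theorems.
Sections~\ref{sec:stabilizers} and~\ref{sec:nerve} treat the stabilizers and
the nerve. Sections~\ref{sec:ambient}--\ref{sec:rigid} prove the
rectification criterion and the rigid classification.
Section~\ref{sec:moduli} constructs the moduli space, and
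Section~\ref{sec:examples} gives examples and settles the case of all UHF
algebras.

\section{Preliminaries: AF algebras and paracompact bases}\label{sec:prelim}

\subsection{Finite-dimensional subalgebras}

We use the following standard facts about AF algebras; see
\cite[Chapters~III and~IV]{Davidson}. Their ideals, quotients and corners
are AF. The functor $K_0$ is exact on them, its values are torsion-free,
and a nonzero projection has nonzero class. Two unital homomorphisms from a
finite-dimensional algebra to a unital AF algebra are unitarily conjugate if
they agree on $K_0$.

Unitary groups have the norm topology, and spaces of homomorphisms have
the point-norm topology. For a unital AF algebra
$B=\overline{\bigcup B_N}$, approximation and polar decomposition give
$\pi_qU(B)=\varinjlim\pi_qU(B_N)$. Thus $U(B)$ is connected and
$\pi_1U(B)=K_0(B)$ naturally.

The next lemma is the usual perturbation of matrix units. For a full matrix
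algebra compare \cite[Lemmas~4.1 and~4.2]{Ershov}.

\begin{lemma}\label{lem:perturb}
Let $F$ be a finite-dimensional $C^*$-algebra and $B$ a unital
$C^*$-algebra. The letters $\varphi,\psi$ denote unital
$*$-homomorphisms $F\to B$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For $\|\psi-\varphi\|<1/2$ there is a unitary $u=u(\psi,\varphi)$,
continuous in both variables, with $\psi=\Ad(u)\varphi$, $\|u-1\|<1$ and
$u(\varphi,\varphi)=1$.
\item There are $\delta>0$ and a continuous map $\kappa$ that assigns a
unital $*$-homomorphism to every linear map $f:F\to B$ with
$\|f-\varphi\|<\delta$ for some $\varphi$. For such $f$ and $\varphi$,
\[
 \kappa(\varphi)=\varphi,\qquad \|\kappa(f)-\varphi\|<1/2,\qquad
 \kappa(f)(F)\subseteq C^*(1,f(F)).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the element $s=\int_{U(F)}\psi(v)\varphi(v)^*\,dv$ intertwines
$\varphi$ with $\psi$ and satisfies $\|s-1\|<1/2$. Take $u=s|s|^{-1}$.

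For (b), list the diagonal matrix units of $F$ as $p_1,\dots,p_r$. Put
$c_i=1-\sum_{j<i}q_j$, and define successively
$q_i=\chi_{(1/2,\infty)}(c_i(\operatorname{Re}f(p_i))c_i)$ for $i<r$ and
$q_r=c_r$. Let $p_a$ be the first diagonal unit in a summand, and put
$w_a=q_a$. For any other $p_i$ in that summand, with matrix unit $p_{ia}$,
let $w_i$ be the polar part of $q_if(p_{ia})q_a$. For small $\delta$ all the
spectra involved have fixed gaps, $w_i^*w_i=q_a$, and $w_iw_i^*=q_i$. Set
$\kappa(f)(p_{ij})=w_iw_j^*$. These formulas are continuous and fix
homomorphisms, and their error tends to zero with $\delta$.
\end{proof}

\subsection{Extension over closed sets}

Paracompact spaces are assumed Hausdorff. A \emph{closed shrinking} of a
locally finite open cover $\{U_i\}$ consists of closed sets
$C_i\subseteq U_i$ whose interiors cover. It exists on every paracompact
space. We write $U_S$ and $C_S$ for the intersections indexed by a finite
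nonempty set $S$. Continuous maps can be pasted along any locally finite
family of closed sets. This accounts for the limit steps of the
transfinite inductions below.

Call a space an \emph{extensor} if every map into it from a closed subset
of a normal space extends. For a Polish space it suffices to test
metrizable domains. Indeed, it is then a retract of $\mathbb R^{\mathbb N}$,
in which it embeds as a closed set, and Tietze's theorem applies. In
particular, separable Banach spaces are extensors by Dugundji's theorem. If
a locally trivial bundle over a paracompact space has extensors as fibers,
every section over a closed set extends. To see this, extend successively
over a well-ordered, locally finite, closed trivializing cover.

We also use that a metrizable space which is locally an ANR is an ANR, that
an ANR has CW homotopy type, and that a weakly contractible ANR has the
extension property for metrizable domains \cite{Hu}.

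A family of closed sets $C_a$ indexed by a poset is \emph{dominated} if it
is locally finite and $\{a:y\in C_a\}$ has a greatest element whenever it is
nonempty. The intersections $C_S$ of a locally finite closed cover form
such a family, with the index sets ordered by inclusion.

\begin{lemma}[Ordered decomposition]\label{lem:decomposition}
Let $\{C_a\}$ be a dominated family in a paracompact space $Y$. There are a
well-ordered family of closed sets $Y_\lambda\subseteq C_{a(\lambda)}$ with
union $\bigcup C_a$, and a locally finite family of open sets
$O_\lambda\supseteq Y_\lambda$, with the following property. Put
$Y_{<\lambda}=\bigcup_{\lambda'<\lambda}Y_{\lambda'}$. At every point of
$Y_\lambda\setminus Y_{<\lambda}$ the greatest index is $a(\lambda)$.
\end{lemma}
\begin{proof}
Choose a well-ordered, locally finite open cover $\{O_\nu\}$ whose members
each meet finitely many $C_a$, and a closed shrinking $\{K_\nu\}$. List the
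nonempty sets $K_\nu\cap C_a$ by increasing $\nu$. For fixed $\nu$, list
larger indices $a$ before smaller ones. Use $O_\nu$ as the neighborhood. If
$a$ is not greatest at $y\in K_\nu\cap C_a$, then $y$ lies in an earlier set
with the same $\nu$.
\end{proof}

\section{Conventions and the theorems}\label{sec:conventions}

Fix a unital AF algebra $D$ and finite-dimensional $C^*$-subalgebras
$1\in D_0\subseteq D_1\subseteq\cdots$ with dense union. Let $G$ be a
subgroup of $\Aut(D)$ containing all automorphisms that are trivial on
$K_0(D)$. The main case is $G=\Aut(D)$. A \emph{$D$-bundle} is a locally
trivial bundle with fiber $D$ and structure group $G$; charts and
isomorphisms respect this group. We write $BG$ for Milnor's classifying
space, so $[X,BG]$ classifies $D$-bundles on a paracompact space $X$. Let
$\iota_n:D_n\to D$ be the inclusion, and put
\[
 \Fr_n=\{g\iota_n:g\in G\},\qquad
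 H_n=\{g\in G:g\iota_n=\iota_n\},\qquad Z_n=D_n'\cap D.
\]
The objects of $\C$ are the integers $n\ge0$. Its morphism spaces are
\[
 \C(n,m)=\{\varphi\in\Fr_n:\varphi(D_n)\subseteq D_m\}\qquad(n\le m),
\]
and there are no morphisms for $n>m$. Each $\C(n,m)$ is a finite union of
$U(D_m)$-orbits, hence a compact manifold, and $\C(n,n)$ is a group. If
$D_n=M_{kl^n}$, all unital embeddings occur and $\C=\C_{k,l}$.

\begin{definition}\label{def:lab}
A \emph{LAB$'$} $\fA$ on an indexed open cover $\{U_i\}$ assigns to each
finite nonempty $S$ a locally constant \emph{level} $n_S:U_S\to\mathbb N_0$
and a bundle $A_S\to U_S$ with fiber $D_{n_S}$ and group $\C(n_S,n_S)$. For
$S\subseteq T$ it assigns a map $\mu_{S,T}:A_S|_{U_T}\to A_T$, given in
charts by continuous maps into $\C(n_S,n_T)$. These satisfy
$\mu_{S,S}=\id$ and $\mu_{T,R}\mu_{S,T}=\mu_{S,R}$. A \emph{LAB} is a
LAB$'$ with $n_{\{i\}}=0$ for all $i$. A diagram is \emph{framed} if every
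$A_S$ is the product bundle.

A \emph{morphism} is a family of bundle maps, given in charts by continuous
maps into the morphism spaces of $\C$, that commutes with the maps $\mu$.
Given a cover $\{V_j\}$ with $V_j\subseteq U_{\alpha(j)}$, the
\emph{refinement} $\alpha^*\fA$ has terms $A_{\alpha(S)}|_{V_S}$. The two
ends of a diagram on $X\times[0,1]$ are \emph{concordant}.
\end{definition}

This is \cite[Definition~7.1]{Ershov}, except that covers may be infinite
and levels need only be locally constant. By Lemma~\ref{lem:framed}, levels
can always be made constant by refinement. Let $\Frig(X)$ be the set of
classes of LABs under the relation generated by isomorphisms and
refinements. Adding morphisms and concordances gives its quotient
$\mathsf F(X)$.

\begin{definition}
An \emph{embedding} of $\fA$ in a $D$-bundle $E$ consists of bundle maps
$e_S:A_S\to E|_{U_S}$, given in charts by continuous maps into $\Fr_{n_S}$,
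with $e_T\mu_{S,T}=e_S$. The bundle $E$ is \emph{ambient} for $\fA$ if some
refinement of $\fA$ embeds in $E$.
\end{definition}

\begin{definition}
The sequence $(D_n)$ is \emph{admissible} for $G$ if
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item the inclusion induces a bijection $K_0(Z_{n+1})\to K_0(Z_n)$ for
every $n$;
\item the group $H_0$ acts trivially on $K_0(D)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Rectification criterion]\label{thm:criterion}
The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The sequence $(D_n)$ is admissible.
\item Every $H_n$ is an extensor.
\item Every LAB$'$ on a paracompact space has an ambient bundle, unique up
to isomorphism.
\item Every LAB$'$ on a sphere has an ambient bundle, unique up to
isomorphism.
\end{enumerate}
\end{theorem}

In this case we call the ambient bundle the \emph{rectification}
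$\mathsf R(\fA)$.

\begin{theorem}[The nerve]\label{thm:nerve}
For an admissible sequence, $|N\C|$ is homotopy equivalent to $BG$.
\end{theorem}

\begin{theorem}[Rigid classification]\label{thm:rigid}
Let $(D_n)$ be admissible and $X$ paracompact. Every $D$-bundle on $X$ is
the rectification of a LAB. For LAB$'$s $\fA$ and $\fA'$ on $X$ the following
conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\mathsf R(\fA)\cong\mathsf R(\fA')$.
\item After refinement to a common cover, there are a LAB$'$ $\fB$ and
morphisms $\fA\to\fB\leftarrow\fA'$.
\item Some refinements of $\fA$ and $\fA'$ are the restrictions of one
LAB$'$ to two subcovers. This diagram can be taken to be a LAB if $\fA$ and
$\fA'$ are LABs.
\item $\fA$ and $\fA'$ are joined by a chain of morphisms, refinements and
concordances.
\end{enumerate}
Consequently there are natural bijections
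\[
 \Frig(X)\xrightarrow{\ \cong\ }\mathsf F(X)
 \xrightarrow[\ \cong\ ]{\ \mathsf R\ }[X,BG]\cong[X,|N\C|].
\]
\end{theorem}

In Section~\ref{sec:moduli} we define a Kan complex $\M(X)$ of LABs on
varying covers, and a Kan complex $\widehat\M(X)$ of LABs together with an
embedding in a classified $D$-bundle. The simplicial set $\Map(X,BG)$ has
the maps $X\times\Delta^p\to BG$ as its $p$-simplices.

\begin{theorem}[Moduli of strict diagrams]\label{thm:moduli}
For an admissible sequence and a paracompact space $X$, both forgetful maps
\[
 \M(X)\longleftarrow\widehat\M(X)\longrightarrow\Map(X,BG)
\]
are weak equivalences. Thus the rectification map represented by this
zigzag has weakly contractible homotopy fibers. The right arrow is a weak
equivalence for every sequence.
\end{theorem}

A \emph{frame} of level $n$ in $E$ over a subset $C$ is a bundle map
$C\times D_n\to E|_C$ given in charts by continuous maps into $\Fr_n$. We
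allow locally constant levels. For frames of levels $n$ and $m$, write
$e\preceq f$ at a point if $n\le m$ and the image of $e$ lies in that of $f$
there. Where this holds, $f^{-1}e$ is a continuous map into $\C(n,m)$.
Indeed, if $e=g\iota_n$ and $f=h\iota_m$ at a point of a chart, then
$f^{-1}e=h^{-1}g\iota_n$; continuity follows because frames are isometric.
Hence frames $e_S$ over the sets $U_S$, with $e_S\preceq e_T$ for
$S\subseteq T$, define a framed LAB$'$ embedded in $E$ by
\begin{equation}\label{eq:frames}
 \mu_{S,T}=e_T^{-1}e_S .
\end{equation}

\section{Stabilizers of the finite stages}\label{sec:stabilizers}

\subsection{Commutants and multiplicity matrices}

Let $\Gamma_n$ be the set of simple summands of $D_n$, and choose a minimal
projection $p_i$ in each summand $i$. Let $m_{ij}$ be the multiplicity of
$i\in\Gamma_n$ in $j\in\Gamma_{n+1}$. The map $z\mapsto(zp_i)$ identifies
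$Z_n$ with $\bigoplus_ip_iDp_i$. The group $\Lambda_i=K_0(p_iDp_i)$ is the
$K_0$-group of the ideal generated by $p_i$, and is a subgroup of $K_0(D)$.
For a projection $z$ over $Z_{n+1}$ we have $[zp_i]=\sum_jm_{ij}[zp_j]$.
Thus the map in (A1) is
\begin{equation}\label{eq:multiplicity}
 \bigoplus_{j\in\Gamma_{n+1}}\Lambda_j\longrightarrow
 \bigoplus_{i\in\Gamma_n}\Lambda_i,\qquad
 (x_j)\longmapsto\Bigl(\sum_jm_{ij}x_j\Bigr).
\end{equation}

\begin{proposition}\label{prop:simple}
If $D$ is simple, the sequence is admissible exactly when every matrix
$(m_{ij})$ is square and multiplication by its determinant is bijective on
$K_0(D)$.
\end{proposition}
\begin{proof}
Here every $\Lambda_i$ is the nonzero torsion-free group $K_0(D)$. The Smith
normal form shows that (A1) is equivalent to the stated condition. That
condition makes $K_0(D_0)\otimes\mathbb Q\to K_0(D)\otimes\mathbb Q$
bijective, which implies (A2).
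\end{proof}

For a general AF algebra, finite-dimensional representations of $Z_n$ could
contribute unstable homotopy groups to $U(Z_n)$. The next lemma rules this
out.

\begin{lemma}\label{lem:rank-one}
Assume \textup{(A1)}. Let $\pi$ be an irreducible representation of $D$
whose image contains the algebra $\mathbb K_\pi$ of compact operators on its
Hilbert space, which may have finite dimension. For each $n$, exactly one
of the projections $\pi(p_i)$, $i\in\Gamma_n$, has finite nonzero rank, and
this rank is one.
\end{lemma}
\begin{proof}
Let $\Gamma_n^{\rm f}$ and $\Gamma_n^\infty$ consist of the $i$ for which
$\pi(p_i)$ has finite nonzero rank and infinite rank, respectively. Let $M$
be the submatrix of $(m_{ij})$ on the rows and columns not killed by $\pi$.
Its columns have zero entries in all the omitted rows.

Each of the ideals generated by the $p_j$ with $\pi(p_j)\ne0$ has image
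containing $\mathbb K_\pi$. Their intersection is therefore nonzero, so the
corresponding groups $\Lambda_j$ contain a common element $x\ne0$. If $Ma=0$
for an integer vector $a$, then $(a_jx)$ is in the kernel
of~\eqref{eq:multiplicity}. Thus $M$ has independent columns.

Next use the exact sequence
\[
 0\longrightarrow K_0(\mathbb K_\pi)=\mathbb Z\longrightarrow K_0(\pi(D))
 \longrightarrow K_0(\pi(D)/\mathbb K_\pi)\longrightarrow0 .
\]
The image of $\Lambda_i$ in the middle group contains $\mathbb Z$ if
$\pi(p_i)\ne0$, and is zero otherwise. Since~\eqref{eq:multiplicity} is onto,
every integer vector is of the form $M\xi$ with entries $\xi_j$ in
$K_0(\pi(D))$. The right group is torsion-free and $M$ has independent
columns, so these entries lie in $\mathbb Z$. Hence $M$ is invertible over
$\mathbb Z$.

The image of $\Lambda_i$ in the right group is nonzero exactly for
$i\in\Gamma_n^\infty$. Surjectivity of~\eqref{eq:multiplicity} therefore
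shows that the block $\Gamma_n^\infty\times\Gamma_{n+1}^\infty$ of $M$ has
independent rows. It has independent columns as well, because the block
$\Gamma_n^{\rm f}\times\Gamma_{n+1}^\infty$ is zero. So $M$ is block
triangular with square diagonal blocks, and its block
$\Gamma_n^{\rm f}\times\Gamma_{n+1}^{\rm f}$ is invertible over $\mathbb Z$.
These last blocks are the multiplicity matrices of the sequence
$\pi(D_n)\cap\mathbb K_\pi$, whose union is dense in $\mathbb K_\pi$.
Consequently $K_0(\pi(D_n)\cap\mathbb K_\pi)\to\mathbb Z$ is bijective for
every $n$, as asserted.
\end{proof}

\begin{proposition}\label{prop:unitary}
Under \textup{(A1)}, the inclusion $U(Z_{n+1})\to U(Z_n)$ is a weak
equivalence.
\end{proposition}
\begin{proof}
Both groups are connected, and (A1) is the assertion on $\pi_1$.

The irreducible representations of $p_iDp_i$ correspond, by compression, to
those of $D$ that do not kill $p_i$. By Lemma~\ref{lem:rank-one}, every
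finite-dimensional irreducible representation of $Z_n$ is a character. There
is one for each equivalence class of representations $\pi$ as in that lemma.
It is the scalar action of $Z_n$ on the range of the matrix algebra
$\pi(D_n)\cap\mathbb K_\pi$. These ranges increase with $n$, so restriction
is a bijection from the characters of $Z_n$ to those of $Z_{n+1}$. Write
$J(B)$ for the closed commutator ideal of $B$. We have shown that
$Z_{n+1}/J(Z_{n+1})\to Z_n/J(Z_n)$ is an isomorphism. By (A1) and exactness,
so is $K_0(J(Z_{n+1}))\to K_0(J(Z_n))$.

It remains to prove the following form of $K$-stability; compare \cite{SV}.
Let $B=\overline{\bigcup B_N}$ be a unital AF algebra all of whose
finite-dimensional irreducible representations are characters. For $q\ge2$,
the natural map $\pi_qU(B)\to K_{q+1}(B)$ is then injective with image
$K_{q+1}(J(B))$.

The ideal $J(B_N)$ is the sum of the noncommutative summands of $B_N$, and
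these ideals have limit $J(B)$. Only these summands contribute to
$\pi_qU(B_N)$. Fix $N$. For all large $N'$, every summand of $B_{N'}$ that
receives $J(B_N)$ nontrivially has size greater than $q$. Otherwise
K\"onig's lemma gives an infinite path in the Bratteli diagram through
summands of sizes between $2$ and $q$. The sizes along it are eventually
equal to some $r\ge2$, and the path then defines a surjection $B\to M_r$,
contrary to the hypothesis. On summands of size greater than $q$, the
homotopy group $\pi_q$ is in the stable range. Passing to the limit proves
the claim.
\end{proof}

\subsection{The extension property}

Put $Q_n=\{\varphi\in\Fr_{n+1}:\varphi|_{D_n}=\iota_n\}$.

\begin{lemma}\label{lem:restriction}
The spaces $\Fr_n$ and $Q_n$ are ANRs. The restriction maps $G\to\Fr_n$ and
$H_n\to Q_n$ are principal bundles with groups $H_n$ and $H_{n+1}$. Under
\textup{(A2)}, the map $U(Z_n)\to Q_n$, $v\mapsto\Ad(v)\iota_{n+1}$, is a
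principal $U(Z_{n+1})$-bundle.
\end{lemma}
\begin{proof}
Near $\varphi$, the map $\psi\mapsto u(\psi,\varphi)$ is a section of the
orbit map $v\mapsto\Ad(v)\varphi$. For $\varphi,\psi\in Q_n$ its values
commute with $D_n$. Thus $\Fr_n$ and $Q_n$ are locally retracts of open
subsets of $U(D)$ and $U(Z_n)$, and all three maps have local sections. The
first two are onto by definition. Under (A2), any $\varphi\in Q_n$ agrees
with $\iota_{n+1}$ on $K_0$. It therefore equals $\Ad(v)\iota_{n+1}$ for a
unitary $v$, which must lie in $Z_n$.
\end{proof}

\begin{proposition}\label{prop:extensor}
For an admissible sequence every $H_n$ is an extensor, and in particular is
contractible.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:unitary} and Lemma~\ref{lem:restriction}, each $Q_m$
is a contractible ANR. Choose a global section $\sigma_m:Q_m\to U(Z_m)$ with
$\sigma_m(\iota_{m+1})=1$. For $q\in\prod_{m\ge n}Q_m$ put
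\[
 w_m=\sigma_n(q_n)\cdots\sigma_m(q_m),\qquad w_{n-1}=1 .
\]
All factors after the $m$th commute with $D_{m+1}$. Hence there is an
endomorphism $\theta(q)$ of $D$ equal to $\Ad(w_m)$ on $D_{m+1}$ for every
$m$. It fixes $D_n$ and depends continuously on $q$. It is inner if
$q_m=\iota_{m+1}$ for all large $m$.

Conversely, for $g\in H_n$ define recursively
$q_m(g)=\Ad(w_{m-1}^*)\,g\,\iota_{m+1}$. By induction
$\Ad(w_{m-1}^*)g\in H_m$, so $q_m(g)\in Q_m$. These coordinates are continuous
in $g$, and $\theta(q(g))=g$.

Let $L$ be a nonempty closed subset of a metric space $Y$, and let
$g:L\to H_n$ be continuous. Extend each coordinate $q_m\circ g$ to a map
$Y\to Q_m$ equal to $\iota_{m+1}$ wherever $d(y,L)\ge1/(m+1)$. Applying
$\theta$ gives a continuous family of endomorphisms. It equals $g$ on $L$ and
is inner at every other point, so it takes values in $H_n$. Finally, by (A2),
$H_n$ consists of all automorphisms that fix $D_n$ pointwise and are trivial
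on $K_0(D)$. It is closed in the Polish group $\Aut(D)$, so metrizable
domains suffice.
\end{proof}

\section{Finite-stage approximation and the nerve}\label{sec:nerve}

Call a map $\varphi:Y\to\Fr_n$ \emph{tame} if each point has a neighborhood
on which it takes values in a single $\C(n,N)$. The next lemma extends
\cite[Proposition~4.3]{Ershov} by allowing the stage to vary. It does not
require admissibility.

\begin{lemma}\label{lem:approx}
Let $Y$ be paracompact, $L\subseteq Y$ closed, and $\varphi:Y\to\Fr_n$ a
continuous map whose restriction to $L$ is tame. There is a continuous
self-adjoint function $h:Y\to D$, zero on $L$, such that
$\Ad(\exp ih)\varphi$ is tame.
\end{lemma}
\begin{proof}
Choose conditional expectations $P_m:D\to D_m$, and interpolate linearly to
define $P_t$ for real $t\ge0$. These contractions converge pointwise to the
identity. Take $\delta$ and $\kappa$ from Lemma~\ref{lem:perturb} for
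$F=D_n$. Each point of $Y$ has a neighborhood and a threshold $t_0$ such
that, for $y$ in the neighborhood and all $t\ge t_0$,
\[
 \|P_t\varphi_y-\varphi_y\|<\delta,\qquad
 P_t\varphi_y=\varphi_y\quad\text{if }y\in L.
\]
Average the thresholds by a partition of unity. The result is a continuous
function $t(y)$ that is at least one of the thresholds valid at $y$. Then
$\psi_y=\kappa(P_{t(y)}\varphi_y)$ has image in $D_{\lceil t(y)\rceil}$ and
equals $\varphi_y$ on $L$. Put $h_y=-i\log u(\psi_y,\varphi_y)$.
\end{proof}

Applied to disks relative to their boundaries, with the homotopy
$\Ad(\exp ish)\varphi$, the lemma gives a weak equivalence
\begin{equation}\label{eq:telescope}
 \Tel_N\C(n,N)\xrightarrow{\ \simeq\ }\Fr_n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nerve}]
We use fat realization, which preserves levelwise weak equivalences
\cite[Theorem~2.2]{ERW}. Consider the simplicial $G$-space
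\[
 B_p=\coprod_{n_0\le\dots\le n_p}
 \C(n_0,n_1)\times\dots\times\C(n_{p-1},n_p)\times\Fr_{n_p}.
\]
Replacing $\Fr_{n_p}$ by $\C(n_p,N)$ gives the nerve of the slice category
$\C/N$, which contracts to its terminal object. By~\eqref{eq:telescope},
$\|B_\bullet\|$ is weakly equivalent to a telescope of contractible spaces.
Hence it is weakly contractible.

Form the bar construction $W_{p,q}=G^q\times B_p$ for the action of $G$.
Realizing first in $p$ shows that $\|W\|\to\|NG\|$ is a weak equivalence.
By Lemma~\ref{lem:restriction} and Proposition~\ref{prop:extensor}, the
equivariant maps $G\to\Fr_n$ are weak equivalences. So the homotopy quotient
of each $\Fr_n$ is weakly contractible. Realizing first in $q$ now shows that
$\|W\|\to\|N\C\|$ is a weak equivalence. The space $\|NG\|$ is the standard
bar model for the weak homotopy type of $BG$.

Each degeneracy of $N\C$ inserts a point in a manifold and is a closed
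cofibration. Therefore $|N\C|$ is homotopy equivalent to $\|N\C\|$ and has CW
type \cite[Proposition~A.1]{Segal}. The bundle $G\to\Fr_0$ has a section, so
$G\cong\Fr_0\times H_0$ has CW type. The standard numerable cover of $BG$ has
finite intersections homotopy equivalent to powers of $G$. A space with a
numerable cover whose finite intersections have CW type has CW type itself
\cite{tomDieck}. Whitehead's theorem completes the proof.
\end{proof}

\section{Ambient bundles and the rectification criterion}\label{sec:ambient}

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:framed}
Every LAB$'$ on a paracompact space has a refinement isomorphic to a framed
diagram with constant levels on a locally finite cover.
\end{lemma}
\begin{proof}
Make the cover locally finite and choose a closed shrinking. For each point
$x$ put $S(x)=\{i:x\in C_i\}$. Choose a neighborhood $N_x$ that lies in some
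$C_{i(x)}$ and in $U_{S(x)}$, and meets no $C_i$ with $i\notin S(x)$. Shrink
it so that every $A_S$ with $S\subseteq S(x)$ is trivial and has constant
level on it. Take a locally finite open cover with $V_j\subseteq N_{x_j}$,
and put $\alpha(j)=i(x_j)$. If $V_T\ne\varnothing$ and $j\in T$, then
$\alpha(T)\subseteq S(x_j)$. So $A_{\alpha(T)}$ is trivial and has constant
level on $V_T$.
\end{proof}

\begin{proposition}\label{prop:ambient}
Suppose that every $H_n$ is an extensor. Let $\fA$ be a framed LAB$'$ on a
locally finite cover of a paracompact space $Y$, with a closed shrinking
$\{C_i\}$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The restriction of $\fA$ to the cover $\{\operatorname{int}C_i\}$
embeds in a $D$-bundle.
\item Let $e$ and $e'$ be embeddings of $\fA$ in $E$ and $E'$, defined over
the closed sets $C_S$. There is an isomorphism $E\to E'$ carrying $e_S$ to
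$e'_S$ over every $C_S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:decomposition} to the sets $C_S$.

For (a) we construct continuous maps $g_{S,T}:C_T\to G$, $S\subseteq T$, with
\begin{equation}\label{eq:cocycle}
 g_{S,T}|_{D_{n_S}}=\mu_{S,T},\qquad g_{S,S}=\id,\qquad
 g_{T,R}\,g_{S,T}=g_{S,R}\ \text{ on }C_R.
\end{equation}
Suppose they are defined over $Y_{<\lambda}$, and put $R=a(\lambda)$. For
$S\subsetneq R$, a lift of $\mu_{S,R}$ through $G\to\Fr_{n_S}$ is a section of
a bundle with fiber $H_{n_S}$. So $g_{S,R}$ extends from
$Y_\lambda\cap Y_{<\lambda}$ to $Y_\lambda$. On $Y_\lambda$ put $g_{R,R}=\id$
and
\[
 g_{S,T}=g_{T,R}^{-1}\,g_{S,R}\qquad(S\subseteq T\subseteq R).
\]
These maps agree with the earlier ones. They satisfy~\eqref{eq:cocycle}
because $\mu_{S,R}=\mu_{T,R}\mu_{S,T}$. If $T\not\subseteq R$, then
$C_T\cap Y_\lambda\subseteq Y_{<\lambda}$ and nothing new is required. This
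completes the induction.

Write $i$ for $\{i\}$. On $C_T$, with $i,j\in T$, the map
$g_{i,T}^{-1}g_{j,T}$ equals $g_{ij}=g_{i,\{i,j\}}^{-1}g_{j,\{i,j\}}$. Hence
$(g_{ij})$ is a cocycle. It defines a $D$-bundle with charts $\tau_i$ over
$\operatorname{int}C_i$ and $\tau_j=\tau_ig_{ij}$. The frames
$e_S=\tau_i\,g_{i,S}^{-1}\,\iota_{n_S}$ do not depend on $i\in S$, and they
form an embedding by~\eqref{eq:cocycle}.

For (b), suppose the isomorphism is defined over $Y_{<\lambda}$, and again
put $R=a(\lambda)$. By Lemma~\ref{lem:restriction}, the frames $e_R$ and
$e'_R$ extend locally to charts. The fiber isomorphisms carrying $e_R$ to
$e'_R$ therefore form a locally trivial bundle over $Y_\lambda$ with fiber
$H_{n_R}$. Extend the given section from $Y_\lambda\cap Y_{<\lambda}$. At a
new point, only index sets $S\subseteq R$ occur, and $e_S=e_R\mu_{S,R}$ is
carried to $e'_S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

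Proposition~\ref{prop:extensor} gives (i)$\Rightarrow$(ii), and
(iii)$\Rightarrow$(iv) is immediate.

\begin{proof}[Proof of \textup{(ii)}$\Rightarrow$\textup{(iii)}]
Existence follows from Lemma~\ref{lem:framed} and
Proposition~\ref{prop:ambient}(a). Suppose that $\alpha^*\fA$ embeds in $E$
and $\beta^*\fA$ embeds in $E'$. After passing to pairwise intersections we
may assume that the two refinements have the same cover. Both map to the
diagram with terms $A_{\alpha(S)\cup\beta(S)}$, which has an ambient bundle
$E''$. A framed refinement of $\alpha^*\fA$ on a locally finite cover then
embeds in both $E$ and $E''$. Proposition~\ref{prop:ambient}(b) gives
$E\cong E''$, and likewise $E'\cong E''$.
\end{proof}

\begin{proof}[Proof of \textup{(iv)}$\Rightarrow$\textup{(i)}]
Let $h:S^q\to H_n$ be a based map, $q\ge0$. The bundle on $S^{q+1}$ clutched
by $h$ has a global frame of level $n$. Both it and the trivial bundle are
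ambient for the one-patch diagram $S^{q+1}\times D_n$. By uniqueness it is
trivial, so $h$ is null-homotopic in $G$. Thus $\pi_qH_n\to\pi_qG$ is trivial.

Next we show that $\pi_qG\to\pi_q\Fr_n$ is onto for $q\ge1$.
By~\eqref{eq:telescope}, a class is represented by a map $f:S^q\to\C(n,N)$.
Let $U_0$ and $U_1$ be the complements of the north and south poles of
$S^{q+1}$, respectively. Extend $f$ along meridians to $U_0\cap U_1$. Consider
the framed diagram
\[
 A_{\{0\}}=D_n\xrightarrow{\ f\ }A_{\{0,1\}}=D_N
 \xleftarrow{\ \id\ }A_{\{1\}}=D_N .
\]
A refinement of it embeds in a bundle $E$. The frames on patches with the
same original index agree on overlaps. They give frames $e^0,e^1$ of levels
$n,N$ over open sets $V^0\subseteq U_0$ and $V^1\subseteq U_1$ that cover the
sphere, with $e^0=e^1f$ on $V^0\cap V^1$. This formula extends $e^0$ to all of
$U_0$, and $V^1$ contains the north pole. Cut the sphere along a parallel
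near that pole into closed disks lying in $U_0$ and $V^1$. By
Lemma~\ref{lem:restriction}, the frames extend over these disks to charts
$\tau_0,\tau_1$. Then $\tau_1^{-1}\tau_0:S^q\to G$ lifts $f$. Right
multiplication by an element of $H_n$ makes the lift based.

The exact sequence of $H_n\to G\to\Fr_n$ now shows that every $H_n$ is weakly
contractible. Path connectedness of $H_0$ gives (A2). By
Lemma~\ref{lem:restriction}, $Q_n$ is weakly contractible, and so
$\pi_1U(Z_{n+1})\to\pi_1U(Z_n)$ is bijective. This is (A1).
\end{proof}

\section{A common envelope for nested families}\label{sec:envelope}

In this section the sequence $(D_n)$ is arbitrary, and $E$ is a $D$-bundle
over a paracompact space $Y$. A \emph{gauge} is a continuous unitary section
of $E$. It acts on frames and charts by conjugation.

A \emph{nested family} $\fN$ consists of frames $e_a$ over a dominated family
of closed sets $C_a$, with $e_a\preceq e_b$ on $C_a\cap C_b$ whenever
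$a\le b$. The sets need not cover $Y$. Let $\tau$ be a chart over a closed
set $K$. We call $\fN$ \emph{$\tau$-tame} on a closed set $K'\subseteq K$ if
each point of $K'$ has a neighborhood in $K'$ on which all members of $\fN$,
where defined, are $\preceq\tau\iota_m$ for a single $m$. Tameness on each
member of a locally finite family of closed sets implies tameness on their
union.

\begin{lemma}[Relative gauge]\label{lem:gauge}
Let $L\subseteq Y$ be closed, and suppose that $\fN$ is $\tau$-tame on
$K\cap L$. There is a gauge $u$, equal to $1$ on $L$, such that $\Ad(u)\fN$ is
$\tau$-tame on $K$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:decomposition} to the sets $C_a\cap K$. At step
$\lambda$ we make the family tame on $Y_\lambda$. We do this by conjugating
the whole family by a gauge equal to $1$ on
\[
 L_\lambda=L\cup Y_{<\lambda}\cup(Y\setminus O_\lambda).
\]
Since $\{O_\lambda\}$ is locally finite, the ordered product of these gauges
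is defined and continuous at every stage. Later steps do not change the
family on $Y_\lambda$.

Before step $\lambda$ the current family is tame on
$Y_\lambda\cap L_\lambda$. Apply Lemma~\ref{lem:approx} to
$\tau^{-1}e_{a(\lambda)}$ on $Y_\lambda$, relative to this closed set. Do so
separately on each of the open and closed parts where the level is constant.
The result is a self-adjoint section $h$ of $E$ over $Y_\lambda$ that
vanishes on $Y_\lambda\cap L_\lambda$. Extend it by zero over $L_\lambda$, and
then to a self-adjoint section over $Y$. Conjugate by $\exp ih$.

The frame $e_{a(\lambda)}$ is now tame on $Y_\lambda$. At points of
$Y_\lambda\setminus L_\lambda$, every member of the family is
$\preceq e_{a(\lambda)}$. On $Y_\lambda\cap L_\lambda$ the family is unchanged
and tame. Hence the whole family is tame on $Y_\lambda$. At the end it is
tame on $K\cap\bigcup C_a$, and therefore on $K$.
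\end{proof}

\begin{theorem}[Common envelope]\label{thm:envelope}
Let $\fN$ and $\fN'$ be nested families in $E$, possibly empty. There are a
gauge $u$, a locally finite open cover $\{W_c\}$ of $Y$ with totally ordered
index set, and frames $f_c$ of constant level over $W_c$, such that
\[
 f_b\preceq f_c\quad(b\le c),\qquad
 e\preceq f_c\quad(e\in\fN),\qquad
 \Ad(u)e'\preceq f_c\quad(e'\in\fN')
\]
wherever both sides are defined.
\end{theorem}
\begin{proof}
Choose a well-ordered, locally finite cover by trivializing open sets $O_s$,
and a closed shrinking $\{K_s\}$. Put $K_{<s}=\bigcup_{r<s}K_r$. At step $s$ we
choose a chart $\tau_s$ over $K_s$ and a continuous function
$N_s:K_s\to[0,\infty)$. They define frames
\[
 f_{s,m}=\tau_s\iota_m\quad\text{over}\quad
 C_{s,m}=\{y\in K_s:N_s(y)\le m\le N_s(y)+2\}\qquad(m\in\mathbb N_0).
\]
For fixed $s$ these closed sets form a locally finite cover of $K_s$. At step
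$s$ we also conjugate $\fN'$ by a gauge equal to $1$ on
$K_{<s}\cup(Y\setminus O_s)$. We require the following condition.
\begin{itemize}[leftmargin=3em]
\item[$(*_s)$] On $C_{s,m}$, all members of $\fN$, all members of the current
family $\fN'$, and all $f_{r,j}$ with $r<s$ are $\preceq f_{s,m}$ where
defined.
\end{itemize}
The product of the gauges is locally finite, and later gauges preserve
$(*_s)$.

Assume that the steps before $s$ are complete. Order the pairs $(r,j)$
lexicographically, and place them above all indices of $\fN$. By the
conditions $(*_r)$, the family $\fN$ together with the frames $f_{r,j}$,
$r<s$, is nested. Choose a chart $\tau$ over $K_s$. Lemma~\ref{lem:gauge}, with
$L$ empty, gives a gauge $v$ that makes this enlarged family $\tau$-tame. We
leave the family fixed and change the chart to $\tau_s=\Ad(v^*)\tau$. The
enlarged family is then $\tau_s$-tame on $K_s$.

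At each point of $K_s\cap K_{<s}$, all members of the current $\fN'$ lie below
some $f_{r,j}$ with $r<s$. Hence $\fN'$ is already $\tau_s$-tame on
$K_s\cap K_{<s}$. Apply Lemma~\ref{lem:gauge} to $\fN'$ with
$L=K_{<s}\cup(Y\setminus O_s)$, and replace $\fN'$ by its conjugate. Now all
the frames in $(*_s)$ are $\tau_s$-tame on $K_s$. Average their local bounds by
a partition of unity. This gives a continuous $N_s$ such that, at $y$, all of
them are $\preceq\tau_s\iota_m$ for every $m\ge N_s(y)$. Thus $(*_s)$ holds.

Let $u$ be the product of the gauges applied to $\fN'$. Restrict $f_{s,m}$ to
\[
 W_{s,m}=\{y\in\operatorname{int}K_s:N_s(y)<m<N_s(y)+2\}.
\]
These open sets form a locally finite cover of $Y$. With the lexicographic
order they have the required properties.
\end{proof}

\section{The rigid classification}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Given $E$, apply Theorem~\ref{thm:envelope} to two empty families. Put
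$e_{\{c\}}=f_c|_{D_0}$, and put $e_S=f_{\max S}$ for $|S|\ge2$.
By~\eqref{eq:frames} this is a LAB embedded in $E$.

(i)$\Rightarrow$(ii). After refinement, $\fA$ and $\fA'$ are framed diagrams
with constant levels on locally finite covers, and have embeddings $e$ and
$e'$ in one bundle $E$. Their restrictions to closed shrinkings $\{C_i\}$ and
$\{C'_j\}$ are nested families. Apply Theorem~\ref{thm:envelope}, and let $\fB$
be the LAB$'$ defined by the frames $f_{\max S}$. Refine the three diagrams to
the cover by the sets
$\operatorname{int}C_i\cap\operatorname{int}C'_j\cap W_c$. For a finite set of
triples $(i,j,c)$ with projections $S,S',T$, take the maps
\[
 f_{\max T}^{-1}\,e_S\qquad\text{and}\qquad
 f_{\max T}^{-1}\,\Ad(u)\,e'_{S'} .
\]
By~\eqref{eq:frames} they commute with the structure maps, so they are the
required morphisms.

(ii)$\Rightarrow$(iii). Let $\{U_i\}_{i\in I}$ be the common cover. Index two
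copies of it by $I\times\{0,1\}$. To a finite set of indices with projection
$S\subseteq I$, assign $A_S$ if it lies in the first copy, $A'_S$ if it lies in
the second, and $B_S$ if it meets both. The structure maps are those of the
three diagrams and their composites with the two morphisms. They compose
strictly because morphisms commute with structure maps. The two copies carry
$\fA$ and $\fA'$. No term of $\fB$ occurs at a singleton, so the result is a LAB
when $\fA$ and $\fA'$ are.

(iii)$\Rightarrow$(iv). Restriction to a subcover is a refinement.

(iv)$\Rightarrow$(i). A bundle that is ambient for a refinement of $\fA$, or for
the target of a morphism from $\fA$, is ambient for $\fA$. A diagram on
$X\times[0,1]$ has an ambient bundle, and the two ends of that bundle are
isomorphic. Uniqueness in Theorem~\ref{thm:criterion} gives (i).

Thus $\mathsf R$ is defined on $\mathsf F(X)$ and is onto. By (iii) it is
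already injective on $\Frig(X)$. It is natural because embeddings pull back.
The last bijection comes from Theorem~\ref{thm:nerve}.
\end{proof}

\begin{remark}
If $X$ is compact, the diagrams constructed in this proof have finite covers
and constant levels. The theorem therefore also holds with the exact
conventions of \cite{Ershov}. In that setting $\mathsf R$ is the categorical
rectification, by \cite[Proposition~7.5]{Ershov}.
\end{remark}

\begin{example}[The middle diagram cannot always be a LAB]
Take $D_n=M_{kl^n}$ with coprime $k,l\ge2$. Let $A$ and $A'$ be $M_k$-bundles,
regarded as one-patch LABs. Suppose that their refinements have morphisms
$\xi,\xi'$ into a LAB. The singleton components are then isomorphisms, and on an
overlap
\[
 (\xi'_{\{i\}})^{-1}\xi_{\{i\}}=(\xi'_{\{i,j\}})^{-1}\xi_{\{i,j\}}
 =(\xi'_{\{j\}})^{-1}\xi_{\{j\}}.
\]
Hence $A\cong A'$. But $\pi_3\mathrm{PU}(k)=\mathbb Z$, whereas
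$\pi_3G=\mathbb Z/k$ \cite[Proposition~13.1]{Ershov}. So $S^4$ carries
nonisomorphic $M_k$-bundles with isomorphic rectifications. The larger
singleton algebras in Theorem~\ref{thm:rigid}(ii) are therefore necessary.
\end{example}

\section{The moduli space of strict diagrams}\label{sec:moduli}

Fix a paracompact space $X$ and a set $I$ of cardinality greater than that of
$X\times\mathbb R$. Let $Y$ be the product of $X$ with a compact polyhedron. A
\emph{weighted LAB} on $Y$ consists of continuous functions $t_i:Y\to[0,1]$,
$i\in I$, and a framed LAB on the sets $U_i=\{t_i>0\}$. We require that
$\{U_i\}$ be locally finite and that $\max_it_i=1$ everywhere. Put
$C_i=\{t_i\ge1/2\}$. By Lemma~\ref{lem:framed} and Urysohn's lemma, every LAB has
a refinement of this form.

The $p$-simplices of $\M(X)$ are the weighted LABs on $X\times\Delta^p$. Let
$\mathbb E$ be the universal $D$-bundle on $BG$. A $p$-simplex of
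$\widehat\M(X)$ consists of a weighted LAB $\fA$ on $X\times\Delta^p$, a map
$\gamma:X\times\Delta^p\to BG$, and an embedding $e$ of $\fA$ in
$\gamma^*\mathbb E$ over the closed sets $C_S$. Simplicial operators act by
pullback. All these data paste over finite closed covers. Hence a map from a
finite ordered simplicial complex $P$ into $\M(X)$, $\widehat\M(X)$ or
$\Map(X,BG)$ is a datum of the same kind on $X\times|P|$. Since a horn is a
retract of its simplex, all three are Kan complexes.

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Put $Y=X\times\Delta^p$ and $L=X\times\partial\Delta^p$. For either forgetful
map, consider a datum of the target on $Y$ with a lift over $L$. It suffices to
deform this pair, through such pairs, until the lift extends over $Y$. Choose a
closed collar $N$ of $\partial\Delta^p$. Pull back along a homotopy, fixed on the
boundary, from the identity of $\Delta^p$ to a map sending $N$ into the boundary.
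We may then assume that the lift is given over $L'=X\times N$. For $p=0$ both $L$
and $L'$ are empty.

\emph{The map to $\M(X)$.}
We are given $\fA$ on $Y$ and $(\gamma,e)$ on $L'$. Apply
Proposition~\ref{prop:ambient}(a) to the closed shrinking $\{t_i\ge1/3\}$. This
gives a bundle $E$ on $Y$ and an embedding $e'$ of $\fA$ defined over all $C_S$.
Part~(b), applied on $L'$, gives an isomorphism
$E|_{L'}\to\gamma^*\mathbb E$ carrying $e'$ to $e$. Bundle maps $E\to\mathbb E$
are the sections of a numerable bundle with contractible fiber $EG$. By Dold's
section extension theorem \cite[Sections~2 and~7]{Dold}, a section over the halo
$L'$ agrees on $L$ with a global section. The resulting bundle map, together with
$e'$, extends the lift from $L$ to $Y$.

\emph{The map to $\Map(X,BG)$.}
We are given $\gamma$ on $Y$ and $(\fA,e)$ on $L'$. The frames $e_S$ over the
closed sets $C_S\subseteq L'$ form a nested family in $\gamma^*\mathbb E$. Apply
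Theorem~\ref{thm:envelope} to this family and the empty family, obtaining
$(W_c,f_c)$. Discard the empty $W_c$. By local finiteness and the size of $I$, we
can identify the remaining indices $c$ with distinct elements of $I$ whose
weights vanish on $L'$. Choose continuous functions $w_c:Y\to[0,1]$, zero outside
$W_c$, with $\max_cw_c=1$.

Deform the old weights by
\[
 t_i^s=\max\bigl(0,(t_i-s)/(1-s)\bigr),\qquad0\le s\le1/2,
\]
and restrict the diagram and its embedding. This deforms the lift over the fixed
map $\gamma$. At $s=1/2$ the open patches lie in the original sets $C_i$.

Choose a continuous $\chi:\Delta^p\to[0,2]$ that equals $0$ on the boundary and
$2$ outside $N$. On $Y$ give the old and new indices the weights
\[
 \min(1,2-\chi)\,t_i^s\big|_{s=1/2}\qquad\text{and}\qquad\min(1,\chi)\,w_c,
\]
extending the first by zero. Their maximum is $1$ everywhere. To a set $S$ of
old indices assign $e_S$. To a set containing new indices assign $f_c$, where $c$
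is the greatest of them, except that a new singleton $\{c\}$ receives
$f_c|_{D_0}$. By Theorem~\ref{thm:envelope} these frames increase with the index
set. Formula~\eqref{eq:frames} gives an embedded weighted LAB on $Y$ whose
restriction to $L$ is the deformed lift. This part of the proof does not use
admissibility.
\end{proof}

\section{Examples and the range of the theorems}\label{sec:examples}

In this section $G=\Aut(D)$.

\begin{corollary}[All UHF algebras]\label{cor:uhf}
For a UHF algebra $D$ the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Only finitely many primes have finite positive exponent in the
supernatural number of $D$.
\item Some generating sequence of $D$ is admissible.
\item For some generating sequence, $|N\C|$ is weakly equivalent to $B\Aut(D)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Under (i), let $k$ be the product of the finite prime powers. Choose a generating
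sequence of full matrix algebras starting with $M_k$. Its multiplicities involve
only primes of infinite exponent, so Proposition~\ref{prop:simple} gives (ii).
Theorem~\ref{thm:nerve} gives (ii)$\Rightarrow$(iii).

The space $|N\C|$ has the homotopy type of a countable CW complex. Thus (iii)
makes $\pi_1G$ countable. Suppose that (i) fails, and write
$D=\bigl(\bigotimes_{i\ge1}M_{q_i}\bigr)\otimes A$, where the $q_i>1$ are the
finite prime powers in the supernatural number. For
$\epsilon\in\{0,1\}^{\mathbb N}$ consider the loop
\[
 z\longmapsto\Bigl(\bigotimes_i\Ad\diag(z^{\epsilon_i},1,\dots,1)\Bigr)
 \otimes\id_A .
\]
As in \cite{Thomsen}, the orbit fibration gives
$\pi_1\Emb(M_{q_i},D)=K_0(D)/q_iK_0(D)$. Identify $K_0(D)$ with a subgroup of
$\mathbb Q$ by the trace. The restriction of the loop to $M_{q_i}$ has class
$\epsilon_i/q_i$, and $1/q_i\notin q_iK_0(D)$. These uncountably many loops are
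therefore pairwise nonhomotopic.
\end{proof}

\begin{example}[Continued fractions]
The Effros--Shen algebra \cite{ES} of an irrational number $[0;a_1,a_2,\dots]$ is
simple and has multiplicity matrices
$\left(\begin{smallmatrix}a_n&1\\1&0\end{smallmatrix}\right)$. Their determinant
is $-1$, so the sequence is admissible. All locally trivial bundles with this
fiber over a paracompact space are thus rigidly classified by diagrams of sums of
two matrix algebras. Here $K_0(D)=\mathbb Z^2$, and no prime is inverted.
\end{example}

\begin{example}[Stable twists]
Let $l\ge1$ and $A=M_{l^\infty}$, with $A=\mathbb C$ for $l=1$. Take the
unitizations $D=(A\otimes\mathbb K)^+$ and $D_n=(M_{l^n}\otimes M_{n+1})^+$. The
map~\eqref{eq:multiplicity} is the automorphism
\[
 (x,y)\longmapsto(lx,\ l^{n+1}x+y)
\]
of $\mathbb Z[1/l]\oplus K_0(D)$. Since $K_0(D_0)$ spans $K_0(D)$ rationally, (A2)
holds as well. The arrows of $\C$ correspond to the possibly nonunital embeddings
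of the matrix algebras whose multiplicity is a unit of $\mathbb Z[1/l]$. As
$\Aut(D)=\Aut(A\otimes\mathbb K)$, their LABs classify all the twists of \cite{DP}
with fiber $A\otimes\mathbb K$. For $l=1$ the Dixmier--Douady classification gives
$\Frig(X)\cong\check H^3(X;\mathbb Z)$, including the classes of infinite order.
\end{example}

\paragraph{Remaining questions.}
Theorem~\ref{thm:criterion} characterizes the sequences for which rectification
exists. The nerve equivalence alone is weaker. For example, take $D=M_{2^\infty}$
with $D_0=\mathbb C$ and $D_1=\mathbb C^2$. This sequence is not admissible, yet
$\C$ has an initial object and $\Aut(D)$ is contractible.
Corollary~\ref{cor:uhf} shows that for UHF algebras the difference disappears once
the sequence may be changed. We do not know whether this holds for every simple
unital AF algebra.

\end{document}
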